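# Equal-weight quadrature for arbitrary measures on the line: a converse to Kane's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilboa and Peled determined the number of nodes needed in equal-weight quadrature of degree $n$ for doubling weights. We treat arbitrary measures on the line. Kane's upper bound, optimised over the interval containing the nodes, determines the threshold beyond which formulas of all sizes exist, up to a universal factor $O(\log\log n)$. We also bound this threshold on both sides by the Christoffel function, with absolute constants. For two families of non-doubling exponential weights, including the Gaussian, we find the exact order of the minimal number of nodes. One family answers the interval form of a question of Gilboa and Peled in the negative.

## 1. Introduction

Let $X\subseteq\mathbb R$ be a closed interval, possibly unbounded. Throughout, $\mu$ is a probability measure on $X$ with infinite support and finite moments. We write $\mu(f)=\int f\,d\mu$, and $\mathcal P_n$ for the real polynomials of degree at most $n$.

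An *$n$-design of size $N$*, or Chebyshev-type quadrature, is a measure $\nu=\frac1N\sum_{i=1}^N\delta_{z_i}$ that agrees with $\mu$ on $\mathcal P_n$. The nodes $z_i\in X$ need not be distinct. As in [GP], let $N_\mu(n)$ be the least size of an $n$-design. Let $\overline N_\mu(n)$ be the least $N_0$ such that $n$-designs of every size $N\ge N_0$ exist.

### Previous results

Extending work of Bernstein [B], Kuijlaars [Ku] and Kane [Ka] on Legendre and Jacobi weights, Gilboa and Peled [GP] proved that for a doubling weight on $[-1,1]$,
$$
N_\mu(n)\asymp\overline N_\mu(n)\asymp\sup_{|x|\le1}\frac1{\mu([x-\Delta_n(x),x+\Delta_n(x)])},\qquad \Delta_n(x)=\frac{\sqrt{1-x^2}}n+\frac1{n^2}. \tag{1}
$$
The constants depend on the doubling constant. Dai and Feng [DF] extended this to doubling weights on spheres, balls and simplices.

Much less is known without doubling. Peled [P] proved $\overline N_\mu(n)\le e^{O(n)}$ for bounded densities on a compact interval. For the periodic weight $\exp(-|\theta|^{-\alpha})$, [GP] determines the *logarithm* of the number of nodes up to a constant factor.

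Two further bounds hold for every measure. Let $x_1<\dots<x_m$ and $\lambda_1,\dots,\lambda_m$ be the nodes and weights of the $m$-point Gauss rule of $\mu$. Bernstein's bound is
$$
N_\mu(2m-1)\ge 1/\min(\lambda_1,\lambda_m). \tag{2}
$$
For a nondegenerate compact interval $I\subseteq X$, let $\mathcal P_n^+(I)$ consist of the $p\in\mathcal P_n$ that are nonnegative on $I$. Put
$$
V_n(I)=\inf\Big\{V>0:\ \int_I|p'|\le V\mu(p)\ \text{ for all }p\in\mathcal P_n^+(I)\Big\},\qquad V_n=\inf_I V_n(I),
$$
with $\inf\emptyset=\infty$. Kane's bound is
$$
\overline N_\mu(n)\le \tfrac12V_n(I)+1. \tag{3}
$$
The bounds (2) and (3) can be exponentially far apart. Gilboa and Peled [GP, §5] asked whether Kane's bound on the whole domain has the right order for every almost everywhere positive weight. They posed the question on the circle and noted that it is also natural on the interval. I know of no earlier converse to (3) for general measures.

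### New results

Except in Section 7, $c$ and $C$ denote positive **absolute** constants.

**Theorem 1.** *For every $\mu$ and every $n\ge2$,*
$$
\frac{c\,V_n}{\log\log(10n)}\le\overline N_\mu(n)\le V_n .
$$

The upper bound is Kane's, and the lower bound is new.

For a more explicit estimate, let $P_j$ be the orthonormal polynomials of $\mu$, and set
$$
K_m(x)=\sum_{j<m}P_j(x)^2=\max_{0\ne q\in\mathcal P_{m-1}}\frac{q(x)^2}{\mu(q^2)},\qquad \Lambda_m=\max_{x\in G_m}K_m(x).
$$
Here $G_m=[x_1,x_m]$ is the convex hull of the zeros of $P_m$. The sequence $\Lambda_m$ is nondecreasing.

**Theorem 2.** *For every $\mu$, all integers $n\ge2$ and $1\le \ell\le n$, and $m=\lceil n/2\rceil$,*
$$
\frac{\Lambda_m}{288}\le\overline N_\mu(n)\le V_n\le C\Big(\frac n\ell\Big)^3\Lambda_{m+2\ell}.
$$

**Corollary 3.**

(a) *The ratio $\overline N_\mu(2n)/\overline N_\mu(n)$ is bounded if and only if $\Lambda_{2n}/\Lambda_n$ is bounded. In that case $\overline N_\mu(n)\asymp V_n\asymp\Lambda_n$.*

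(b) *Suppose that the support $E$ of $\mu$ is a finite union of nondegenerate compact intervals, and that $\mu$ has an almost everywhere positive density on $E$. Let $g_E$ be the Green function of $\mathbb C\setminus E$ with pole at infinity. Then*
$$
\lim_{n\to\infty}\frac1n\log\overline N_\mu(n)=\max_{\operatorname{conv}E}g_E .
$$

By (1), the class in (a) contains every doubling weight. For the uniform measure on $[-1,-\frac12]\cup[\frac12,1]$, part (b) gives $\overline N_\mu(n)=3^{n/2+o(n)}$, where [P] had exponential bounds with unspecified rates. For that measure $N_\mu(n)=O(n^2)$ by [P]. So Theorems 1 and 2 cannot hold with $N_\mu$ in place of $\overline N_\mu$.

For the following non-doubling weights we obtain the exact order of both quantities.

**Theorem 4.** *Let $\mu$ have density proportional to $e^{-U}$, where either*

(i) *$X=\mathbb R$ and $U(x)=|x|^\alpha$ with $\alpha>1$, or*

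(ii) *$X=[-1,1]$ and $U(x)=(1-x^2)^{-\alpha}$ with $\alpha>0$.*

*Then, with constants depending only on $\alpha$,*
$$
N_\mu(2m-1)\asymp\overline N_\mu(2m-1)\asymp1/\lambda_m .
$$
*In particular, for the Gaussian measure,*
$$
N_\mu(n)\asymp\overline N_\mu(n)\asymp n^{1/6}\exp\big(n-2^{2/3}\omega\,n^{1/3}\big),
$$
*where $-\omega=-2.338\ldots$ is the first zero of the Airy function.*

*In case (ii), the ratio $V_{2m-1}([-1,1])/\overline N_\mu(2m-1)$ grows faster than every power of $m$.*

Thus the interval form of the Gilboa–Peled question has a negative answer as posed. Once the interval is optimised, Theorem 1 gives a positive answer up to $\log\log n$ for all measures. I do not know whether that factor can be removed, and I do not treat the circle.

**Idea of the proof of Theorem 1.** A design of size $N$ gives every interval a mass in $N^{-1}\mathbb Z$. If a nonnegative polynomial has small integral and high peaks, then the moments almost determine the masses between the peaks. These masses cannot be close to $N^{-1}\mathbb Z$ for a long run of values of $N$. This extends the parity obstruction known for symmetric measures with a gap, which goes back to Förster (see [P]).

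## 2. Preliminaries

**Kane's theorem.** For an interval, [Ka, Proposition 20] says the following. Let $\sigma$ be a probability measure on a compact interval $I$. Suppose that $\int_I|f'|\le V\max_If$ for all $f\in\mathcal P_n$ with $\sigma(f)=0$. Then $\sigma$ has $n$-designs in $I$ of every size $N>V/2$.

If $V_n(I)<\infty$, then $\mu$ is nonnegative on $\mathcal P_n^+(I)$. By convex separation, it agrees on $\mathcal P_n$ with a probability measure $\sigma$ on $I$. Taking $p=\max_I f-f$ in the definition of $V_n(I)$ gives (3). For $n\ge2$ we have $\overline N_\mu(n)\ge2$, so (3) implies $\overline N_\mu(n)\le V_n$.

**Bernstein's argument.** Let $L_1,\dots,L_m$ be the Lagrange polynomials of the Gauss nodes. Then $K_m=\sum_jL_j^2/\lambda_j$.

Every $(2m-1)$-design has a node in $[x_m,\infty)$. Otherwise $\mu((x_m-x)L_m^2)=0$ would force all its nodes to be zeros of $L_m$, contradicting $\mu(L_m)=\lambda_m>0$. Likewise it has a node in $(-\infty,x_1]$. Since $L_m\ge1$ on $[x_m,\infty)$ and $\mu(L_m^2)=\lambda_m$, and similarly for $L_1$, this proves (2).

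**The Markov–Lukács theorem** [Sz, §1.21]. Elements of $\mathcal P^+_{2k}([-1,1])$ have the form $q_1^2+(1-x^2)q_2^2$ with $q_1\in\mathcal P_k$ and $q_2\in\mathcal P_{k-1}$. Elements of $\mathcal P^+_{2k-1}([-1,1])$ have the form $(1+x)q_1^2+(1-x)q_2^2$ with $q_1,q_2\in\mathcal P_{k-1}$.

**Reduction to real-rooted polynomials.** Let $I=[a,b]$. Every element of the cone $\mathcal P_n^+(I)$ is a finite sum of generators of extreme rays. Total variation is subadditive, so in bounding $V_n(I)$ it suffices to consider such generators.

A generator $p$ has $n$ zeros in $I$, counted with multiplicity. To see this, write $p=p_0p_1$, where $p_0$ carries the zeros in $I$ and $p_1>0$ on $I$. If $\deg p_0<n$, then $p\pm p_0q\in\mathcal P_n^+(I)$ for all small $q\in\mathcal P_1$, so $p$ is not extreme.

Let $\xi_0<\dots<\xi_r$ be the distinct zeros of such a $p$. There is exactly one critical point $y_k$ in each $(\xi_{k-1},\xi_k)$. We call it a *peak*, of *height* $h_k=p(y_k)>0$. Then
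$$
\int_I|p'|=p(a)+p(b)+2\sum_{k=1}^rh_k . \tag{4}
$$

**An elementary fact.** Let $\|\theta\|$ be the distance from $\theta$ to $\mathbb Z$. For every integer $Q\ge1$ there is an integer $1\le j\le Q$ with
$$
\|j\theta\|\ge\min(\tfrac14,\,Q\|\theta\|). \tag{5}
$$
For $\theta\notin\mathbb Z$, take $j=\min(Q,\lfloor1/(2\|\theta\|)\rfloor)$.

## 3. The upper bound in Theorem 2

Put $k=m+\ell-1\le 2n$ and $M=m+2\ell=k+\ell+1$. After an affine change of variable, $G_M=[-1,1]$. Let $\sigma$ be the $M$-point Gauss measure. It is supported in $[-1,1]$, it agrees with $\mu$ on $\mathcal P_{2M-1}$, and
$$
\max_{[-1,1]}q^2\le\Lambda_M\,\sigma(q^2)\qquad(q\in\mathcal P_{M-1}). \tag{6}
$$

We first show that
$$
\max_{[-1,1]}p\le D\,\sigma(p)\quad\text{for }p\in\mathcal P_{2k}^+([-1,1]),\qquad D=C(n/\ell)^2\Lambda_M . \tag{7}
$$
By (6) and the Markov–Lukács theorem, it suffices to treat $p=(1-x^2)q^2\not\equiv0$ with $q\in\mathcal P_{k-1}$.

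Let $S(\theta)=q(\cos\theta)\sin\theta$, and let $\theta_0$ maximise $|S|$. The trigonometric polynomial $S$ has degree at most $k$ and vanishes on $\pi\mathbb Z$. Bernstein's inequality therefore gives $\|\theta_0/\pi\|\ge1/(\pi k)$. By (5), there is $j\le\ell$ with $|\sin j\theta_0|\ge c\ell/n$.

Now $S(\theta)\sin j\theta=\tilde q(\cos\theta)$ for some $\tilde q\in\mathcal P_{M-1}$, and $\tilde q^2\le p$ on $[-1,1]$. Applying (6) to $\tilde q$ proves (7).

Next let $p\in\mathcal P_n^+([-1,1])$. Let $F\ge0$ be the Fejér kernel of degree $\ell-1$, so that $F(0)=\ell$ and $\int_{-\pi}^\pi F=2\pi$. For each $\tau$, the function
$$
p(\cos\theta)\big(F(\theta-\tau)+F(\theta+\tau)\big)
$$
is nonnegative and is a polynomial in $\cos\theta$ of degree at most $n+\ell-1\le2k$. By (7),
$$
\ell\,p(\cos\tau)\le D\int p(x)\big(F(\arccos x-\tau)+F(\arccos x+\tau)\big)\,d\sigma(x).
$$
Integrate over $\tau\in[0,\pi]$ and use the $L^1$ Bernstein inequality for trigonometric polynomials:
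$$
\int_{-1}^1|p'|\le n\int_0^\pi p(\cos\tau)\,d\tau\le 2\pi\frac n\ell D\,\mu(p).
$$
Thus $V_n(G_M)\le C(n/\ell)^3\Lambda_M$. In particular, $\overline N_\mu(n)$ is finite. ∎

## 4. The arithmetic obstruction

Fix $n\ge2$ and put $N_0=\overline N_\mu(n)$. For each $N_0\le N<3N_0$, choose an $n$-design $\nu_N$ of size $N$. Let $I=[a,b]$ be the convex hull of all their nodes. Since $\mu$ has positive variance, $a<b$.

Take one of these designs with a node at $a$ and one with a node at $b$, possibly the same one. Their union, counted with multiplicity, is a design $\nu^*$ of size $N^*\in[2N_0,6N_0]$. Hence
$$
p(a)+p(b)\le6N_0\,\mu(p)\qquad(p\in\mathcal P_n^+(I)). \tag{8}
$$
Define
$$
\bar\nu=\frac12\nu^*+\frac1{4N_0}\sum_{N=N_0}^{3N_0-1}\nu_N .
$$
This is a probability measure on $I$ that agrees with $\mu$ on $\mathcal P_n$.

**Lemma 5.** *Let $a<u\le v<b$, and let $R\ge0$ be a function on $I$. Suppose that $f,g\in\mathcal P_n$ satisfy*
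$$
|\mathbf 1_{(u,v]}-f|\le R\ \text{ on }I,\qquad|\mathbf 1_{(-\infty,u]}-g|\le R\ \text{ on }I\setminus(u,v].
$$
*Then $\bar\nu(R)\ge1/(288N_0)$.*

When $u=v$, the first hypothesis holds with $f=0$.

*Proof.* If $N^*\nu^*(R)\ge\frac14$, then $\bar\nu(R)\ge1/(48N_0)$. So assume $N^*\nu^*(R)<\frac14$. We claim that some real $\theta$ satisfies
$$
\|\theta\|\ge\frac1{2N^*},\qquad N\nu_N(R)\ge\|N\theta\|\quad(N_0\le N<3N_0). \tag{9}
$$

*Case 1: $\nu^*((u,v])>0$.* Take $\theta=\mu(f)$. Every design $\nu$ supported in $I$ satisfies $|\nu((u,v])-\theta|\le\nu(R)$, which gives the second part of (9). The first part follows because $N^*\nu^*((u,v])$ is an integer in $[1,N^*-1]$.

*Case 2: $\nu^*((u,v])=0$.* Take $\theta=\mu(g)$. Every design $\nu$ supported in $I\setminus(u,v]$ satisfies $|\nu([a,u])-\theta|\le\nu(R)$. Since $\nu^*$ has nodes at both $a$ and $b$, the first part of (9) follows. So does the second part when $\nu_N((u,v])=0$.

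If instead $\nu_N((u,v])>0$, we use $|\mu(f)|=|\nu^*(f)|\le\nu^*(R)\le1/(8N_0)$ to get
$$
N\nu_N(R)\ge1-N|\mu(f)|\ge\tfrac58\ge\|N\theta\|.
$$
This proves (9).

By (5), there is $j\le N_0$ with $\|j\theta\|\ge\frac1{12}$. Therefore
$$
2\sum_{N=N_0}^{3N_0-1}\|N\theta\|\ge\sum_{N=N_0}^{2N_0-1}\big(\|N\theta\|+\|(N+j)\theta\|\big)\ge\frac{N_0}{12}.
$$
Hence $\bar\nu(R)\ge\frac1{4N_0}\cdot\frac1{3N_0}\cdot\frac{N_0}{24}$. ∎

**The lower bound in Theorem 2.** Since $\Lambda_1=1$, we may assume $m\ge2$. As $2m-1\le n$, Bernstein's argument gives $G_m\subseteq I$.

Let $y$ be an interior point of $G_m$ with $P_{m-1}(y)\ne0$, and put
$$
q(x)=\frac1{K_m(y)}\sum_{j<m}P_j(x)P_j(y).
$$
The quasi-orthogonal polynomial $(x-y)q(x)$ has $m$ simple real zeros. The classical Markov–Stieltjes construction at these zeros [F, §I.5] gives $g^\pm\in\mathcal P_{2m-2}$ with
$$
g^-\le\mathbf 1_{(-\infty,y]}\le g^+\ \text{ on }\mathbb R,\qquad g^+-g^-=q^2 .
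$$
Apply Lemma 5 with $u=v=y$, $g=g^+$ and $R=q^2$. Since $\bar\nu(q^2)=\mu(q^2)=1/K_m(y)$, we get $K_m(y)\le288N_0$. By continuity this holds on all of $G_m$. ∎

**Proof of Corollary 3.** Taking $\ell=n$ in Theorem 2 gives
$$
c\Lambda_{\lceil n/2\rceil}\le\overline N_\mu(n)\le V_n\le C\Lambda_{3n}.
$$
Both $\Lambda_n$ and $\overline N_\mu(n)$ are nondecreasing, so (a) follows.

In (b), $\mu$ satisfies the Bernstein–Markov inequality on $E$ [ST, Theorems 4.1.1 and 3.2.3]. Consequently $\frac1{2m}\log K_m\to g_E$ uniformly on compact sets [BS, Lemma 3.4]. The endpoints of $G_m$ tend to those of $\operatorname{conv}E$. Now apply Theorem 2 with $\ell=1$. ∎

## 5. Two lemmas on real-rooted polynomials

Let $p\in\mathcal P_n^+(I)$ have $n$ zeros in $I$, and let $\xi_j,y_k,h_k$ be as in Section 2. Let $n_j$ be the multiplicity of $\xi_j$. Define the width $d_k>0$ of the $k$th peak, and a function $t_k$, by
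$$
\frac1{d_k^2}=\sum_j\frac{n_j}{(y_k-\xi_j)^2}=-\frac{p''(y_k)}{h_k},\qquad t_k(x)=\min\Big(1,\frac{d_k}{|x-y_k|}\Big).
$$
Note that $d_k\le|y_k-\xi_j|$ for every $j$.

**Lemma 6.** *For every real $x$ and every nonempty $S\subseteq\{1,\dots,r\}$,*
$$
\sum_{k=1}^r t_k(x)^2\le4,\qquad\sum_{k\in S}t_k(x)\le C\log(2|S|).
$$

*Proof.* The unit vectors $v_k=\big(\sqrt{n_j}\,d_k/(y_k-\xi_j)\big)_{j=0}^r$ are orthogonal. Indeed, for $k\ne l$,
$$
\sum_j\frac{n_j}{(y_k-\xi_j)(y_l-\xi_j)}=\frac{(p'/p)(y_k)-(p'/p)(y_l)}{y_l-y_k}=0 .
$$

Consider the peaks in $[x,\infty)$, and let $y_{k_0}$ be the first. For $J\ge1$ with $k_0+J\le r$, let $e$ be the indicator vector of $\{k_0,\dots,k_0+J-1\}$. If $k\ge k_0+J$, the zeros with these $J$ indices lie in $(x,y_k)$. Hence $\langle e,v_k\rangle\ge Jt_k(x)$, and Bessel's inequality gives
$$
\sum_{k\ge k_0+J}t_k(x)^2\le\frac1J . \tag{10}
$$
Taking $J=1$ shows that $\sum_{k\ge k_0}t_k(x)^2\le2$.

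By (10) and Cauchy–Schwarz, each block $2^i\le k-k_0<2^{i+1}$ contributes at most $1$ to $\sum t_k(x)$. For the same reason, the indices $k\in S$ with $k-k_0\ge|S|$ contribute at most $1$ in total. The peaks to the left of $x$ are treated symmetrically. ∎

Let $\psi(u)=\operatorname{sgn}(u)\min(1,1/|u|)$, with $\psi(0)=1$. This function is nonincreasing on $(-\infty,0)$ and on $[0,\infty)$.

**Lemma 7.** *For each $k$ there are $H_k\in\mathcal P_{n-1}$, a number $\gamma_k\in[cd_k,d_k]$ and a function $\kappa_k$ such that, for all real $x$,*
$$
\mathbf 1_{(-\infty,y_k]}(x)-H_k(x)=\frac{p(x)}{h_k}\kappa_k(x),
$$
$$
|\kappa_k(x)|\le t_k(x),\qquad\Big|\kappa_k(x)-\psi\Big(\frac{y_k-x}{\gamma_k}\Big)\Big|\le Ct_k(x)^2 .
$$

The proof uses Schoenberg's representation of $1/p$ as a Laplace transform [Sc]. Holt and Vaaler [HV] used that representation to interpolate step functions.

*Proof.* Normalise so that $y_k=0$ and $d_k=h_k=1$. Then
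$$
p(z)=\prod_{i=1}^n(1-u_iz),\qquad\sum u_i=0,\qquad\sum u_i^2=1 .
$$
Let $Y=\sum u_iE_i$, where the $E_i$ are independent exponential random variables of mean one. Then $Y$ has mean $0$, variance $1$ and a continuous log-concave density $\phi$. Moreover $\mathbb Ee^{zY}=1/p(z)$ for imaginary $z$.

A log-concave density of variance one is bounded by $1$ [LV, Lemma 5.5]. Thus $\mathbb E|Y|\ge\frac14$, and so $\int_0^\infty s\phi(s)\,ds\ge\frac18$. The ranges $s<\frac14$ and $s>32$ each contribute at most $\frac1{32}$ to this integral. Hence $\phi\ge c$ at some point of $[\frac14,32]$, and likewise at some point of $[-32,-\frac14]$.

The concave function $\log\phi$ is therefore bounded by an absolute constant on $[-\frac14,\frac14]$. So it is $C$-Lipschitz on $[-\frac18,\frac18]$. Together with $0\le\phi\le1$, this gives
$$
c\le\phi(0)\le1,\qquad|\phi(s)-\phi(0)|\le C|s|\quad(s\in\mathbb R). \tag{11}
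$$

Split the partial fraction expansion as $1/p=R_++R_-$, where $R_+$ contains the positive poles and $R_-$ the negative poles. For $\xi>0$ and $\operatorname{Re}z\le0$,
$$
\frac1{(\xi-z)^j}=\int_0^\infty e^{zs}e^{-\xi s}\frac{s^{j-1}}{(j-1)!}\,ds .
$$
For $\xi<0$ and $\operatorname{Re}z\ge0$ there is an analogous integral over $(-\infty,0)$. Uniqueness of the Fourier transform therefore gives
$$
R_+(x)=\int_0^\infty e^{xs}\phi(s)\,ds\quad(x\le0),\qquad R_-(x)=\int_{-\infty}^0e^{xs}\phi(s)\,ds\quad(x\ge0).
$$

Set $H_k=pR_-\in\mathcal P_{n-1}$ and $\gamma_k=\phi(0)$. The required identity holds with $\kappa_k=R_+$ on $(-\infty,0]$ and $\kappa_k=-R_-$ on $(0,\infty)$.

Since $\int\phi=1$ and $\phi\le1$, we have $|\kappa_k(x)|\le\min(1,1/|x|)$. By (11), $|\kappa_k(x)+\phi(0)/x|\le C/x^2$. For $|x|\ge1$ this is the last assertion of the lemma. For $|x|<1$ that assertion is trivial. ∎

## 6. Proof of Theorem 1

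Let $I=[a,b]$, $N_0$ and $\bar\nu$ be as in Section 4. We prove that
$$
V_n(I)\le CN_0\log\log(10n).
$$
By Section 2, it suffices to consider $p\in\mathcal P_n^+(I)$ with $n$ zeros in $I$. Normalise so that $I=[-1,1]$ and $\max_Ip=1$.

**Step 1: discarding low peaks.** Call a peak *high* if $h_k\ge1/n$. The other peaks have total height at most $1$. The value $1$ is attained at an endpoint or at a high peak. So by (4) and (8), it suffices to prove
$$
\sum_{k\text{ high}}h_k\le CN_0\log\log(10n)\,\mu(p). \tag{12}
$$

**Step 2: sorting the high peaks.** Markov's inequality gives $|p''|\le n^4$ on $I$. A high peak therefore has $n^{-5/2}\le d_k\le1$, and so $cn^{-5/2}\le\gamma_k\le1$.

Put $\varepsilon=1/\log(10n)$. Using geometric grids of ratio $1+\varepsilon$, partition the high peaks into $B\le C\log^4(10n)$ classes. Each class $\mathcal C$ has parameters $h,\gamma$ such that
$$
h\le h_k\le(1+\varepsilon)h,\qquad\gamma\le\gamma_k\le(1+\varepsilon)\gamma\qquad(k\in\mathcal C).
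$$

Fix a class, and write
$$
\Psi_x(y)=\psi\Big(\frac{y-x}\gamma\Big),\qquad e_k=t_k^2+\varepsilon t_k .
$$
For $1\le\lambda\le1+\varepsilon$ we have $|\psi(\lambda u)-\psi(u)|\le\varepsilon|\psi(u)|$. So Lemma 7 gives, for $k\in\mathcal C$ and $x\in I$,
$$
\Big|\mathbf 1_{(-\infty,y_k]}(x)-H_k(x)-\frac{p(x)}h\Psi_x(y_k)\Big|\le C\frac{p(x)}he_k(x). \tag{13}
$$
Also $|\Psi_x(y_k)|\le t_k(x)$, because $\gamma\le d_k$.

**Step 3: comparing consecutive peaks of a class.** Let $k<l$ be consecutive elements of $\mathcal C$. Put
$$
D_k(x)=|\Psi_x(y_k)-\Psi_x(y_l)|,\qquad R=\frac ph\,(D_k+Ce_k+Ce_l).
$$
We apply Lemma 5 with $u=y_k$, $v=y_l$ and
$$
f=H_l-H_k,\qquad g(x)=H_k(x)+\frac\gamma h\cdot\frac{p(x)}{\xi_k-x}.
$$
Here $\xi_k\in(y_k,y_l)$ is a zero of $p$, so $g\in\mathcal P_{n-1}$. The hypothesis on $f$ follows from (13).

To check the hypothesis on $g$, let $x\in I\setminus(y_k,y_l]$. The zero $\xi_k$ is at distance at least $\min(d_k,d_l)\ge\gamma$ from both $y_k$ and $y_l$. Hence $|\xi_k-x|\ge\gamma$, and $\gamma/(\xi_k-x)=\Psi_x(\xi_k)$. Moreover $\Psi_x$ is monotone on $[y_k,y_l]$, so
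$$
|\Psi_x(y_k)-\Psi_x(\xi_k)|\le D_k(x).
$$
The hypothesis on $g$ now follows from (13). Lemma 5 yields
$$
h_k\le CN_0\int p\,(D_k+e_k+e_l)\,d\bar\nu . \tag{14}
$$

For the last element $k$ of $\mathcal C$, apply Lemma 5 with $u=v=y_k$, $g=H_k$ and $R=pt_k/h_k$. This gives
$$
h_k\le CN_0\int p\,t_k\,d\bar\nu . \tag{15}
$$

**Step 4: summation.** For fixed $x$, the sequence $(\Psi_x(y_k))_{k\in\mathcal C}$ consists of at most two monotone runs. Hence $\sum_kD_k(x)\le C\max_{k\in\mathcal C}t_k(x)$. Adding (14) and (15) over all classes gives
$$
\sum_{k\text{ high}}h_k\le CN_0\int p(x)\Big[\sum_{\mathcal C}\max_{k\in\mathcal C}t_k(x)+\sum_kt_k(x)^2+\varepsilon\sum_kt_k(x)\Big]d\bar\nu(x).
$$
For each $x$, the first sum in the bracket involves at most $B$ distinct peaks. By Lemma 6, the bracket is at most
$$
C\log(2B)+4+C\varepsilon\log(2n)\le C\log\log(10n).
$$
Since $\bar\nu(p)=\mu(p)$, this proves (12). ∎

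## 7. Proof of Theorem 4

Constants may now depend on $\alpha$. We may assume that $m$ is large.

### Known estimates

Let $A_m$ be the Mhaskar–Rakhmanov–Saff number of the weight $e^{-U/2}$.

- In case (i), put $T=1$. Then $A_m\asymp m^{1/\alpha}$.
- In case (ii), put $T=m^{2/(2\alpha+1)}$. Then $1-A_m\asymp1/T$.

Set
$$
\eta=(mT)^{-2/3},\qquad\varphi(x)=\frac{A_m}m\cdot\frac{1-|x|/A_m+1/T}{\sqrt{1-|x|/A_m+\eta}}\qquad(|x|\le A_m).
$$
Up to constant factors, both weights belong to the class $\mathcal F(C^2+)$ of Levin and Lubinsky. We use their estimates [LL, Theorems 1.19 and 9.3, Corollary 13.4]:
$$
K_m(x)\asymp\frac{e^{U(x)}}{\varphi(x)}\ \ (|x|\le A_m),\qquad A_m-x_m\asymp A_m\eta,\qquad x_j-x_{j-1}\asymp\varphi(x_j). \tag{16}
$$

Put $\delta=A_m/(m\sqrt T)$ and $\rho=(m^2/T)^{1/6}$. Then $\rho$ is a positive power of $m$, and
$$
A_m\eta=\rho\delta,\qquad\eta T=\rho^{-2}.
$$
We have $\varphi(x)\asymp\rho\delta$ whenever $0\le A_m-|x|=O(\rho\delta)$. So (16) and induction give
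$$
x_m-x_{m-i}\asymp_i\rho\delta\qquad\text{for each fixed }i\ge1. \tag{17}
$$
Direct differentiation gives $U'\asymp1/\delta$ on $[x_{m-1},A_m]$.

Let $b=x_m+\delta<A_m$, $I=[-b,b]$ and $s(x)=(b-|x|)/\delta$. Since $K_m(x_m)=1/\lambda_m$, these estimates give
$$
\lambda_mK_m(x)\le\begin{cases}Ce^{-cs(x)},&x_{m-1}\le|x|\le b,\\ Cm^3e^{-c\rho},&|x|\le x_{m-1}.\end{cases} \tag{18}
$$
The second line uses $\varphi(x_m)/\varphi(x)\le CmT\le Cm^3$ and $U(x_m)-U(x)\ge c\rho$.

### A pointwise bound

We claim that
$$
p(x)\le6(1+s(x))K_m(x)\,\mu(p)\qquad(p\in\mathcal P^+_{2m-1}(I),\ x\in I). \tag{19}
$$
By symmetry and the Markov–Lukács theorem, we may take $p=(b+x)q^2$ with $q\in\mathcal P_{m-1}$. Lagrange interpolation, Cauchy–Schwarz and Gauss quadrature give
$$
p(x)\le\mu(p)\sum_j\frac{b+x}{b+x_j}\cdot\frac{L_j(x)^2}{\lambda_j}.
$$
If $x\le0$, each ratio $(b+x)/(b+x_j)$ is at most $s(x)$. If $x>0$ and $x_j\ge-b/2$, the ratio is at most $4$.

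Finally, suppose that $x>0$ and $x_j=-z<-b/2$. By symmetry, $z=x_{j'}$ is a Gauss node, $\lambda_{j'}=\lambda_j$, and $|L_j(x)|=|L_{j'}(x)|\,|x-z|/(x+z)$. So the $j$th term equals $L_{j'}(x)^2/\lambda_{j'}$ times
$$
\frac{b+x}{b-z}\cdot\frac{(x-z)^2}{(x+z)^2}\le2\,\frac{|x-z|}{b-z}\le2(1+s(x)).
$$
Summing over $j$ proves (19).

Since $s\le m^2$ on $I$, (18) and (19) show that every $p\in\mathcal P^+_{2m-1}(I)$ satisfies
$$
\max_Ip\le\frac{C\mu(p)}{\lambda_m},\qquad\max_{|x|\le x_{m-1}}p\le\frac{C\mu(p)}{m\lambda_m}. \tag{20}
$$

### The total variation

Let $p\in\mathcal P_{2m-1}^+(I)$ have $2m-1$ zeros in $I$. By (20), the endpoints and the peaks in $[-x_{m-1},x_{m-1}]$ contribute $O(\mu(p)/\lambda_m)$ to (4).

The rest of $I$ is covered by four intervals $[u,v]$ with no Gauss node in their interiors. Fix one of them. Its first and last peaks are controlled by (20). For any other peak $y_k$ in it, both $\xi_{k-1}$ and $\xi_k$ lie in $(u,v)$, so they are multiple zeros of $p$.

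Write $z=z(x)=(x-u)/(v-x)$ and $z_k=z(\xi_k)$. For each of these other peaks define
$$
\chi_k(x)=\frac{c_k\,z}{(z-z_{k-1})(z-z_k)},
$$
with $c_k$ chosen so that $\chi_k(y_k)=1$. Since $0<z_{k-1}<z(y_k)<z_k$, we have $|c_k|\le z_k-z_{k-1}$. The function $\chi_k$ is a constant multiple of
$$
\frac{(x-u)(x-v)}{(x-\xi_{k-1})(x-\xi_k)},
$$
so $p\chi_k^2\in\mathcal P^+_{2m-1}(I)$.

For $x\notin[u,v]$ we have $z=-\tau$ with $\tau>0$, and
$$
|\chi_k(x)|\le\frac\tau{\tau+z_{k-1}}-\frac\tau{\tau+z_k}.
$$
These bounds telescope, and $\chi_k(u)=\chi_k(v)=0$. Hence $\sum_k\chi_k^2\le1$ at every Gauss node. Applying (20) to each $p\chi_k^2$, and then Gauss quadrature, gives
$$
\sum_kh_k\le\frac C{\lambda_m}\sum_k\mu(p\chi_k^2)\le\frac C{\lambda_m}\mu(p).
$$
Thus $V_{2m-1}(I)\le C/\lambda_m$. Together with (2) and (3), this proves the first assertion.

### The Gaussian measure

For $U=x^2$, (16) gives $1/\lambda_m\asymp m^{1/6}e^{x_m^2}$. The largest Hermite zero satisfies [DLMF, §12.11(iii)]
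$$
x_m=(2m+1)^{1/2}-2^{-1/3}\omega\,(2m+1)^{-1/6}+O(m^{-5/6}).
$$
This gives the stated formula for $n=2m-1$. For even $n$ it follows by monotonicity in $n$.

### Kane's bound on the whole interval

In case (ii), test the definition of $V_{2m-1}([-1,1])$ on $p=L_m^2$. This gives
$$
\lambda_mV_{2m-1}([-1,1])\ge L_m(1)^2=\prod_{j<m}\Big(\frac{1-x_j}{x_m-x_j}\Big)^2 .
$$
Every ratio in the product is at least $1$. For each fixed $i$, (17) shows that the last $i$ ratios are at least $c_i/(T\eta)=c_i\rho^2$. The product therefore grows faster than every power of $m$, whereas $\lambda_m\overline N_\mu(2m-1)\asymp1$. ∎
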